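\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}(\bar\Omega)}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[Reduced limits by truncation]{Reduced limits of interior and boundary
measures: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

This note concerns the boundary value problem
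\begin{equation}\label{bvp}
\begin{aligned}
-\Delta u+g\circ u&=\mu &&\text{in }\Omega,\\
u&=\nu &&\text{on }\bd,
\end{aligned}
\end{equation}
in a bounded $C^2$ domain $\Omega\subset\R^N$. We write
$(g\circ u)(x)=g(x,u(x))$, $\rho(x)=\operatorname{dist}(x,\bd)$ and
$L^1_\rho=L^1(\Omega,\rho\,dx)$. Throughout, $g$ belongs to the class
$\mathcal G_0$ defined by
\begin{equation}\label{G0}
\begin{aligned}
&(a)\quad g(x,\cdot)\text{ is continuous, nondecreasing and odd for each }x\in\Omega,\\
&(b)\quad g(\cdot,t)\in L^1_\rho\text{ for each }t\in\R.
\end{aligned}
\end{equation}

The data are a Radon measure $\mu$ in $\Omega$ with $\int\rho\,d|\mu|<\infty$
and a finite measure $\nu$ on $\bd$, both possibly signed. We identify the pair
$(\mu,\nu)$ with the single measure
\[
m=\rho\mu+\nu\in\M,
\]
where $\M$ is the space of finite signed Borel measures on $\bar\Omega$. Weak
convergence, denoted by $\wk$, is always tested against $C(\bar\Omega)$.

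A solution of \eqref{bvp} is a function $u\in L^1(\Omega)$ with
$g\circ u\in L^1_\rho$ such that
\begin{equation}\label{weak}
\int_\Omega\bigl(-u\Delta\phi+(g\circ u)\phi\bigr)\,dx
=\int_\Omega\phi\,d\mu-\int_{\bd}\frac{\partial\phi}{\partial\mathbf n}\,d\nu
\end{equation}
for all $\phi\in C^2(\bar\Omega)$ vanishing on $\bd$. There is at most one
solution (Corollary~\ref{c:est}).

\begin{definition}\label{d:good}
The datum $m=\rho\mu+\nu$ is \emph{good} if \eqref{bvp} is solvable. A
\emph{$g$-good sequence with weak limit $(\tau,\nu)$} is a sequence of good
pairs $(\mu_n,\nu_n)$ such that $\rho\mu_n\wk\tau$ and $\nu_n\wk\nu$. If the
corresponding solutions $u_n$ converge in $L^1(\Omega)$ to the solution with
datum $m^*=\rho\mu^*+\nu^*$, then $m^*$, or $(\mu^*,\nu^*)$, is the
\emph{reduced limit} of the sequence.
\end{definition}

Reduced limits were introduced for interior data by Marcus and Ponce \cite{MP},
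following the work \cite{BMP} on reduced measures. They proved that the reduced
limit preserves order and does not depend on the boundary values of $u_n$, and
they gave a criterion for it to have the same null sets as the weak limit.
Bhakta and Marcus \cite{BM} developed the theory for pairs, where a new feature
appears: $\tau$ may charge $\bd$. Part of their work was extended to other
second order operators in \cite{GC}.

We give a short proof of the main results of \cite{BM}, namely its existence
theorem (Theorem~4.1) and its Theorems 1.2, 1.3 and 1.5, in the numbering of the
arXiv version. They are contained in the three statements below. Apart from
Schauder's theorem, used once, we quote only classical facts about the linear
Dirichlet problem.

\begin{theorem}\label{t:A}
Let $\{(\mu_n,\nu_n)\}$ be a $g$-good sequence with weak limit $(\tau,\nu)$
whose solutions $u_n$ converge in $L^1(\Omega)$.

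$(i)$ The sequence has a reduced limit $(\mu^*,\nu^*)$, and
$\{\rho\,g\circ u_n\}$ converges weakly in $\M$.

$(ii)$ The measure $\mu^*$ is the same for all $g$-good sequences
$\{(\mu_n,\tilde\nu_n)\}$ that have a reduced limit. In particular the reduced
limit of $\{(0,\nu_n)\}$, when it exists, has the form $(0,\nu^\#)$.

$(iii)$ If $\mu_n,\nu_n\geq0$, then $0\leq\rho\mu^*+\nu^*\leq\tau+\nu$ and,
when $\nu^\#$ exists,
\[
0\leq\nu^\#\leq\nu,\qquad \nu^\#\leq\nu^*\leq\nu^\#+\tau\one{\bd}.
\]
\end{theorem}

\begin{theorem}\label{t:B}
In the setting of Theorem~\ref{t:A}, let $v_n$ solve $-\Delta v_n=\mu_n$ in
$\Omega$, $v_n=\nu_n$ on $\bd$. Assume that

$(i)$ $\mu_n,\nu_n\geq0$ for all $n$;

$(ii)$ $M:=\sup_n\|g\circ v_n\|_{L^1_\rho}<\infty$;

$(iii)$ for each $\eps>0$ there are $a\geq1$ and $t_0>0$ such that
\begin{equation}\label{growth}
a\,g(x,t)\leq\eps\,g(x,at)\qquad\text{for }x\in\Omega,\ t\geq t_0.
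\end{equation}
Then $\rho\mu^*+\nu^*$ and $\tau+\nu$ are mutually absolutely continuous. So are
$\nu^*$ and $\nu+\tau\one{\bd}$, and so are $\nu^\#$ and $\nu$ when $\nu^\#$
exists.
\end{theorem}

Condition (iii) follows from the hypothesis of \cite{BM}, which is that
$g(x,at)/(a\,g(x,t))\to\infty$ as $a,t\to\infty$, uniformly in $x$. The last
theorem involves the following notion from \cite{BM}.

\begin{definition}\label{d:neg}
A finite measure $\sigma\geq0$ on $\bd$ is \emph{negligible} if the only good
pair $(0,\lambda)$ with $0\leq\lambda\leq\sigma$ is $(0,0)$.
\end{definition}

\begin{theorem}\label{t:C}
Let $\{(\mu_n,\nu_n)\}$ and $\{(\tilde\mu_n,\nu_n)\}$ be $g$-good sequences with
reduced limits $(\mu^*,\nu^*)$ and $(\tilde\mu^*,\tilde\nu^*)$. If
$\rho|\tilde\mu_n-\mu_n|\wk\Lambda$ along a subsequence and $\Lambda\one{\bd}$
is negligible, then $\nu^*=\tilde\nu^*$.
\end{theorem}

In \cite{BM} this theorem also assumes that $g$ is convex, that it satisfies the
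$\Delta_2$ condition, and that $(|\mu_n|,|\nu_n|)$ and
$(|\tilde\mu_n|,|\nu_n|)$ are good. None of these hypotheses is needed.

The proofs in \cite{BM} treat $\Omega$ and $\bd$ separately. The interior
statements are taken from \cite{MP}, where they rest on the biting lemma and the
inverse maximum principle, and the boundary statements use boundary traces.
Absolute continuity is obtained from a double sequence of auxiliary nonlinear
problems. The result on negligible measures goes through a reduction to ordered
data, and needs sums and differences of good measures to be good.

Here these arguments are replaced by one inequality between measures on
$\bar\Omega$ (Theorem~\ref{t:comp}):
\[
\tilde m_n\leq m_n+\gamma_n,\quad 0\leq\gamma_n\wk\gamma
\qquad\Longrightarrow\qquad \tilde m^*\leq m^*+\gamma .
\]
The closest earlier statements are \cite[Theorem 7.1]{MP} and
\cite[Lemma 4.4]{BM}, for ordered data, and the lower semicontinuity of the norm
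deduced from the former in \cite[Section 2]{PW}. To prove the inequality we
truncate $u_n-\tilde u_n+\eps V_n$, where $V_n$ is a superharmonic majorant of
$|u_n|+|\tilde u_n|$. Below any fixed level of this function,
$g\circ u_n-g\circ\tilde u_n$ has an integrable upper bound, so dominated
convergence suffices to pass to the limit. Truncation by Kato's inequality is a
standard device, and data on $\bar\Omega$ are also used in \cite{V2}. The
addition of $\eps V_n$ is, as far as we know, new in this context.

\section{\bf Notation and auxiliary results}

For $m=\rho\mu+\nu\in\M$, let $\K m$ be the Green potential of $\mu$ plus the
Poisson integral of $\nu$. For $f\in L^1_\rho$ we write $\rho f$ for the measure
$\rho f\,dx$, and $\G f=\K(\rho f)$. Put
\[
\Sup=\{s\in L^1(\Omega):\ s\geq0,\ -\Delta s\geq0\text{ in }\mathcal D'(\Omega)\}.
\]
This is a closed convex cone in $L^1(\Omega)$.

\begin{proposition}\label{p:lin}
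$(i)$ $\K m$ is the unique solution of \eqref{bvp} with $g=0$. Hence, for
general $g$, a function $u$ with $g\circ u\in L^1_\rho$ solves \eqref{bvp} if
and only if
\[
u+\G(g\circ u)=\K m .
\]

$(ii)$ $\K$ is injective, and it maps the nonnegative measures onto $\Sup$. In
particular, $\K m\in\Sup$ if and only if $m\geq0$.

$(iii)$ $\K:\M\to L^1(\Omega)$ is compact, and $m_n\wk m$ implies
$\K m_n\to\K m$ in $L^1(\Omega)$. There is $c>0$ such that
$\|\K m\|_{L^1}\geq c\|m\|$ for all $m\geq0$.

$(iv)$ Let $w,f\in L^1_{\rm loc}(\Omega)$, $k\in\R$, and let $\eta\geq0$ be a
Radon measure in $\Omega$. If $\Delta w\leq f+\eta$, then
$\Delta\min(w,k)\leq f\one{[w<k]}+\eta$.
\end{proposition}

For (i) see \cite[Theorem 1.2.2]{MV}. Part (ii) is the Riesz--Herglotz
representation of nonnegative superharmonic functions, with its uniqueness; see
\cite[Chapter 1]{MV} or \cite[Theorem 2.16]{V1}.

Compactness in (iii) follows from the usual bounds for $\K m$ in $L^p(\Omega)$
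and $W^{1,p}_{\rm loc}(\Omega)$, $p<N/(N-1)$ \cite[Chapter 1]{MV}. The right
side of \eqref{weak} is the integral against $m$ of the continuous extension of
$\phi/\rho$ to $\bar\Omega$, so $m_n\wk m$ forces every limit point of
$\{\K m_n\}$ to be $\K m$. The constant $c$ is the minimum of $\|\K m\|_{L^1}$
over the weakly compact set of probability measures.

Part (iv) is Kato's inequality \cite{Ka,BP1}. To obtain this form, let $\Phi$ be
smooth and concave with $0\leq\Phi'\leq1$. The mollifications satisfy
$\Delta\Phi(w_\delta)\leq\Phi'(w_\delta)f_\delta+\eta_\delta$. Let $\delta\to0$,
and then let $\Phi\to\min(\cdot,k)$ uniformly with
$\Phi'\to\one{(-\infty,k)}$ pointwise.

We use Kato's inequality in the following form, which includes the boundary.

\begin{lemma}\label{l:kato}
Let $w+\G f=\K\theta$, where $f\in L^1_\rho$ and $\theta\in\M$. If
$\gamma\in\M$, $\gamma\geq0$ and $\theta\geq-\gamma$, then for every $k\geq0$,
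\[
s:=\min(w,k)+\G\bigl(f\one{[w<k]}\bigr)+\K\gamma\ \in\ \Sup .
\]
\end{lemma}

\begin{proof}
In $\Omega$ we have $\Delta w\leq f+\gamma/\rho$, so $-\Delta s\geq0$ by
Proposition~\ref{p:lin}(iv). Both $w$ and $k$ are at least $-\K\gamma-\G|f|$, so
$s\geq-2\G|f|$. Thus $s+2\G|f|\in\Sup$, and $s=\K(\omega-2\rho|f|)$ for some
$\omega\geq0$. The measure $\omega-2\rho|f|$ equals $-\rho\Delta s$ in $\Omega$
and $\omega$ on $\bd$. Hence it is nonnegative, and $s\in\Sup$.
\end{proof}

The case $k=0$ gives the familiar estimate of Brezis (see \cite{MV}).

\begin{corollary}\label{c:est}
Solutions $u,\tilde u$ with data $m,\tilde m$ satisfy
\[
|u-\tilde u|+\G|g\circ u-g\circ\tilde u|\leq\K|m-\tilde m|.
\]
In particular solutions are unique and, with $C$ depending only on $\Omega$,
\begin{equation}\label{est}
|u|\leq\K|m|,\qquad \|g\circ u\|_{L^1_\rho}\leq C\|m\| .
\end{equation}
\end{corollary}

\begin{proof}
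Take $w=u-\tilde u$, $f=g\circ u-g\circ\tilde u$, $\gamma=(m-\tilde m)^-$ and
$k=0$ in the lemma. Since $f\one{[w<0]}=-f^-$, we get
$w^-+\G f^-\leq\K\gamma$. Exchange $u$ and $\tilde u$ and add. For \eqref{est},
take $\tilde u=0$ and use Proposition~\ref{p:lin}(iii).
\end{proof}

\section{\bf Reduced limit of a bounded sequence of measures}\label{s:main}

For use in Lemma~\ref{l:solid}, we allow the nonlinearity to be truncated. Fix
$\ell_n\in(0,\infty]$ with $\ell_n\to\infty$ and put
\[
g_n(x,t)=g\bigl(x,\max(-\ell_n,\min(t,\ell_n))\bigr).
\]
In all other applications $\ell_n=\infty$, that is, $g_n=g$. Note that
$g_n\in\mathcal G_0$, that $|g_n|\leq|g|$, and that $g_n(x,t_n)\to g(x,t)$
whenever $t_n\to t$.

We consider bounded sequences $\{m_n\}\subset\M$ for which the problems
\begin{equation}\label{bvpn}
u_n+\G(g_n\circ u_n)=\K m_n
\end{equation}
have solutions. As before, $m^*$ is the reduced limit if $u_n\to u$ in
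$L^1(\Omega)$ and $u+\G(g\circ u)=\K m^*$. It is unique because $\K$ is
injective, and it is unchanged on passing to a subsequence.

\begin{theorem}\label{t:ex}
The sequence $\{u_n\}$ is precompact in $L^1(\Omega)$. If $u_n\to u$, then the
reduced limit $m^*$ exists and
\begin{equation}\label{lim}
m_n-\rho\,g_n\circ u_n\ \wk\ m^*-\rho\,g\circ u .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{est} the measures $\theta_n=m_n-\rho\,g_n\circ u_n$ are bounded, so
the functions $u_n=\K\theta_n$ form a precompact set. If $u_n\to u$, every weak
limit point $\theta$ of $\{\theta_n\}$ satisfies $\K\theta=u$. By injectivity
there is only one, so $\theta_n\wk\theta$. Fatou's lemma gives
$g\circ u\in L^1_\rho$, and we take $m^*=\theta+\rho\,g\circ u$.
\end{proof}

\begin{theorem}\label{t:comp}
Let $\{m_n\}$ and $\{\tilde m_n\}$ be two such sequences, with reduced limits
$m^*$ and $\tilde m^*$. If $\tilde m_n\leq m_n+\gamma_n$ and
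$0\leq\gamma_n\wk\gamma$, then
\[
\tilde m^*\leq m^*+\gamma\qquad\text{in }\bar\Omega.
\]
\end{theorem}

\begin{proof}
Let $u_n\to u$ and $\tilde u_n\to\tilde u$ be the solutions. Put
\[
f_n=g_n\circ u_n-g_n\circ\tilde u_n,\qquad f=g\circ u-g\circ\tilde u,\qquad
V_n=\K\bigl(|m_n|+|\tilde m_n|\bigr).
\]
By \eqref{est}, $|u_n|+|\tilde u_n|\leq V_n$. Passing to a subsequence, we may
assume that $|m_n|+|\tilde m_n|\wk\beta$ and that $u_n$, $\tilde u_n$, $V_n$
converge a.e. Fix $\eps>0$. Then $f_n\to f$ a.e., and
\[
w_n:=u_n-\tilde u_n+\eps V_n\ \longrightarrow\ w:=u-\tilde u+\eps\K\beta
\]
a.e.\ and in $L^1(\Omega)$.

Let $k>0$ be such that $[w=k]$ is a null set; this excludes only countably many
values. At a point of $[w_n<k]$, either $u_n\leq\tilde u_n$, and then
$f_n\leq0$, or $\eps V_n<k$, and then $|u_n|,|\tilde u_n|<k/\eps$. In both cases
\[
f_n\leq 2g(\cdot,k/\eps).
\]
The functions $h_n:=\max(f_n,f)\one{[w_n<k]}$ are therefore dominated by
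$2g(\cdot,k/\eps)+|f|$, so they converge to $f\one{[w<k]}$ in $L^1_\rho$.

Now $w_n+\G f_n=\K\theta_n$ with
$\theta_n=m_n-\tilde m_n+\eps(|m_n|+|\tilde m_n|)\geq-\gamma_n$. Since
$h_n\geq f_n\one{[w_n<k]}$, Lemma~\ref{l:kato} gives
\[
\min(w_n,k)+\G h_n+\K\gamma_n\in\Sup .
\]
Let $n\to\infty$ and then $k\to\infty$. As $\Sup$ is closed,
\[
\K(m^*-\tilde m^*+\eps\beta+\gamma)=w+\G f+\K\gamma\in\Sup .
\]
By Proposition~\ref{p:lin}(ii), $m^*-\tilde m^*+\eps\beta+\gamma\geq0$. Finally
let $\eps\to0$.
\end{proof}

\begin{corollary}\label{c:comp}
For sequences with reduced limits $m^*$ and $\tilde m^*$:

$(i)$ if $|m_n-\tilde m_n|\wk\Lambda$, then $|m^*-\tilde m^*|\leq\Lambda$;

$(ii)$ if $0\leq m_n-\tilde m_n\wk\Lambda$, then
$0\leq m^*-\tilde m^*\leq\Lambda$.
\end{corollary}

\begin{proof}
For (i), apply the theorem in both directions with $\gamma_n=|m_n-\tilde m_n|$.
For the lower bound in (ii), take $\gamma_n=0$.
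\end{proof}

\section{\bf Reduced limit of a sequence of pairs}

In this section $g_n=g$, $m_n=\rho\mu_n+\nu_n$ and $m=\tau+\nu$. Thus
$m_n\wk m$, and $\{m_n\}$ is bounded.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Part (i) is Theorem~\ref{t:ex}; by \eqref{lim},
$\rho\,g\circ u_n\wk m-m^*+\rho\,g\circ u$.

For (ii), pass to a subsequence along which $|\nu_n-\tilde\nu_n|\wk\Lambda$. The
measure $\Lambda$ is carried by the closed set $\bd$, so by
Corollary~\ref{c:comp}(i) the two reduced limits agree in $\Omega$. The last
assertion follows by comparing $\{(0,\nu_n)\}$ with the zero sequence.

For (iii), apply Corollary~\ref{c:comp}(ii) to $m_n\geq0$, to $\nu_n\geq0$ and
to $m_n\geq\nu_n$. This gives
\[
0\leq m^*\leq m,\qquad 0\leq\nu^\#\leq\nu,\qquad 0\leq m^*-\nu^\#\leq\tau .
\]
Restrict the last inequality to $\bd$.
\end{proof}

The scaling of $v_n$ in the next proof, and the splitting at the level $t_0$,
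come from \cite[Theorem 4.3]{BM}; the interior analogue is
\cite[Theorem 8.1]{MP}. The difference is that we solve no auxiliary problem:
the scaled function is itself a solution, with an explicit datum.

\begin{proof}[Proof of Theorem~\ref{t:B}]
We have $0\leq v_n=\K m_n\to v:=\K m$ in $L^1(\Omega)$. Along a subsequence,
$v_n\to v$ a.e.\ and $\rho\,g\circ v_n\wk\sigma$, where $\|\sigma\|\leq M$. Fix
$\eps>0$ and take $a,t_0$ as in \eqref{growth}. The function $v_n/a$ solves
\eqref{bvp} with datum
\[
\tilde m_n=m_n/a+\rho\,g\circ(v_n/a).
\]
These data are bounded. Since $v_n/a\to v/a=\K(m/a)$, their reduced limit is
$\tilde m^*=m/a+\rho\,g\circ(v/a)$. By \eqref{growth} and $m_n/a\leq m_n$,
\[
\tilde m_n\leq m_n+\gamma_n,\qquad
\gamma_n:=\rho\,g\circ\min(v_n/a,t_0)+\frac{\eps}{a}\,\rho\,g\circ v_n .
\]
The first term of $\gamma_n$ converges by dominated convergence, so
$\gamma_n\wk\gamma\leq\rho\,g\circ(v/a)+(\eps/a)\sigma$.
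Theorem~\ref{t:comp} now gives
\begin{equation}\label{quant}
m\leq a\,m^*+\eps\,\sigma .
\end{equation}
If $m^*(E)=0$, then $m(E)\leq\eps M$ for every $\eps>0$. Together with
$0\leq m^*\leq m$, this shows that $m$ and $m^*$ have the same null sets.

Their restrictions to $\bd$ are $\nu+\tau\one{\bd}$ and $\nu^*$. Finally,
$0\leq\K\nu_n\leq v_n$, so the result applies also to $\{(0,\nu_n)\}$.
\end{proof}

\section{\bf Negligible measures}

We need one property of good measures. Results of this kind go back to
\cite{BMP} for interior data and to \cite{BP2} for boundary data, as does the
idea of truncating $g$. The version we need follows from Theorem~\ref{t:comp}.

\begin{lemma}\label{l:solid}
If $m\in\M$ is good and $0\leq\sigma\leq m^+$, then $\sigma$ is good.
\end{lemma}

\begin{remark}
In particular, in Theorems~\ref{t:A}(iii) and~\ref{t:B} the pairs $(0,\nu_n)$
are automatically good, so $\nu^\#$ always exists along a subsequence.
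\end{remark}

\begin{proof}
Take $\ell_n=n$ in Section~\ref{s:main}. Since $|g_n(x,t)|\leq g(x,n)$, the map
$z\mapsto\K\sigma-\G(g_n\circ z)$ is continuous on $L^1(\Omega)$ and has
precompact range. By Schauder's theorem, \eqref{bvpn} is solvable with datum
$\sigma$. By Theorem~\ref{t:ex}, along a subsequence this constant sequence of
data has a reduced limit $\sigma^*$, which is good by definition. Comparison
with the zero sequence gives $0\leq\sigma^*\leq\sigma$.

Let $u$ solve \eqref{bvp} with datum $m$. Then $u$ solves \eqref{bvpn} with
datum $m+\rho e_n$, where $e_n=g_n\circ u-g\circ u\to0$ in $L^1_\rho$. These
data have reduced limit $m$, and
\[
m+\rho e_n\leq\sigma+\bigl(m^+-\sigma+\rho|e_n|\bigr).
\]
Theorem~\ref{t:comp} gives $m\leq\sigma^*+m^+-\sigma$, that is,
$\sigma-\sigma^*\leq m^-$. But also $0\leq\sigma-\sigma^*\leq m^+$. Since
$m^+\perp m^-$, we conclude that $\sigma=\sigma^*$.
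\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Put $\Lambda_0=\Lambda\one{\bd}$. By Corollary~\ref{c:comp}(i),
\[
|\nu^*-\tilde\nu^*|\leq\Lambda_0 .
\]
As $g$ is odd, each of the four measures $\theta=\pm m^*,\pm\tilde m^*$ is good.
By Lemma~\ref{l:solid}, $\min(\Lambda_0,\theta^+)$ is good, and therefore it
vanishes, because $\Lambda_0$ is negligible. Thus $\nu^*$ and $\tilde\nu^*$ are
singular with respect to $\Lambda_0$. Their difference is both singular to
$\Lambda_0$ and dominated by it, so it is zero.
\end{proof}

\end{document}
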